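\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathcal C}
\newcommand{\ce}{\mathcal E}
\newcommand{\cm}{\mathcal M}
\newcommand{\cn}{\mathcal N}
\newcommand{\cp}{\mathcal P}
\newcommand{\cq}{\mathcal Q}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bC}{\mathbf C}
\newcommand{\nto}{\nrightarrow}
\newcommand{\1}{\mathtt 1}
\newcommand{\2}{\mathtt 2}
\newcommand{\3}{\mathtt 3}
\newcommand{\mk}[1]{\underline{#1}}
\newcommand{\rw}[1]{\overrightarrow{#1}}
\newcommand{\lw}[1]{\overleftarrow{#1}}

\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}

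\begin{document}

\title{Arbitrary multiplier bimonoids as comonoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To any braided monoidal category $\cc$ we associate a monoidal category $\cn$,
whose objects are finite lists of augmented semigroups in $\cc$. Apart from
the monoidal unit, the comonoids in $\cn$ are precisely the multiplier
bimonoids in $\cc$. No non-degeneracy or density is required, and nothing is
assumed about $\cc$. This settles a problem left open by B\"ohm and Lack, who
described certain multiplier bimonoids as certain comonoids in a monoidal
category $\cm$, and arbitrary ones as simplicial maps. Their comonoids are the
images of ours under a strong monoidal functor from a subcategory of $\cn$ to
$\cm$.
\end{abstract}

\maketitle

\section{Introduction}

The bimonoids in a braided monoidal category $\cc$ are the comonoids in the
monoidal category of monoids in $\cc$. No such description is apparent for the
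{\em multiplier bimonoids} of \cite{BL:braided}, which are modelled on Van
Daele's multiplier Hopf algebras \cite{VD}. A multiplier bimonoid $A$ need have
neither a unit nor a comultiplication $A\to A^2$. It is given by a counit and
two morphisms $t_1,t_2\colon A^2\to A^2$ obeying fusion equations in the sense
of \cite{Street}.

Extending work of Janssen and Vercruysse \cite{JV}, B\"ohm and Lack constructed
a monoidal category $\cm$ of semigroups, depending on a class $\cq$ of regular
epimorphisms in $\cc$, and related its comonoids to multiplier bimonoids
\cite[Theorem~5.1]{BL:cat}. As they point out, their theorem has two
limitations. It applies only to multiplier bimonoids with non-degenerate
multiplication and with structure morphisms in $\cq$, and it accounts only for
comonoids whose comultiplication has a prescribed form. In
\cite{BL:simplicial} they removed both limitations by replacing the monoidal
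category with a simplicial set. The abstract of that paper records as unknown
whether general multiplier bimonoids correspond to comonoids in any monoidal
category.

The purpose of this paper is to show that they do. For an arbitrary $\cc$ we
construct a strict monoidal category $\cn$ of lists of augmented semigroups.
Every multiplier bimonoid is a comonoid in $\cn$, and every comonoid other than
the monoidal unit comes from a unique multiplier bimonoid
(Theorem~\ref{thm:main}). The fusion equations do not occur in the definition
of $\cn$; they arise as components of the coassociativity law. Variants of $\cn$
treat the Hopf condition and single fusion morphisms. In the last section we
compare $\cn$ with $\cm$, and show that our result could not be obtained from a
monoidal subcategory of $\cm$ containing the automorphisms of its objects.

The combinatorial rule in the monoidal product of $\cn$ is a two-sided, braided
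adaptation of the rule defining Muraki's monotone product of states
\cite{Muraki}, whose associativity is due to Franz \cite{Franz}. We use no
results from that theory.

\section{Multiplier bimonoids and layered morphisms}

We first fix notation and record the one coherence principle that will be
needed.

\subsection{The base category}
Let $\cc$ be any braided monoidal category; by coherence we treat it as strict.
As in \cite{BL:cat}, juxtaposition stands for the monoidal product, $I$ for its
unit, $c$ for the braiding, a dot for composition, and $1$ for any identity
morphism. We say that $X$ passes {\em over} $Y$ in $c_{X,Y}\colon XY\to YX$ and
in its inverse. An {\em augmented semigroup} is an object $A$ with morphisms
$m\colon A^2\to A$ and $e\colon A\to I$ such that $m.m1=m.1m$ and $e.m=ee$.

\subsection{Multiplier bimonoids}\label{par:mbm}
Given morphisms $t_1,t_2\colon A^2\to A^2$ and $k\geq0$, we let them act on the
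outer factors of $AA^kA$ by
\begin{align*}
t_1^{[k]}&=1c.t_11.1c^{-1}=c^{-1}1.1t_1.c1 &&\text{where } c=c_{A,A^k},\\
t_2^{[k]}&=c1.1t_2.c^{-1}1=1c^{-1}.t_21.1c &&\text{where } c=c_{A^k,A}.
\end{align*}
We also define endomorphisms $t_1^{(k)}$ and $t_2^{(k)}$ of $A^{k+1}$ by
\begin{equation}\label{eq:powers}
t_1^{(0)}=t_2^{(0)}=1,\qquad
t_1^{(k+1)}=t_1^{[k]}.1t_1^{(k)},\qquad
t_2^{(k+1)}=t_2^{[k]}.t_2^{(k)}1.
\end{equation}
A {\em multiplier bimonoid} \cite{BL:braided} is a tuple $(A,t_1,t_2,e)$, with
$e\colon A\to I$, such that
\begin{gather}
t_11.t_1^{[1]}.1t_1=1t_1.t_11,\qquad
1t_2.t_2^{[1]}.t_21=t_21.1t_2,\label{eq:fusion}\\
t_21.1t_1=1t_1.t_21,\label{eq:compat}\\
1e.t_1=1e,\qquad e1.t_2=e1,\qquad e1.t_1=1e.t_2.\label{eq:counit}
\end{gather}
The equations \eqref{eq:fusion} are the {\em fusion equations}. The
{\em multiplication} is $m=e1.t_1$. The first equations of \eqref{eq:fusion}
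and \eqref{eq:counit} already imply that $(A,m,e)$ is an augmented semigroup
\cite[Proposition~2.4]{BL:braided}.

\subsection{Layered morphisms}\label{par:layered}
Suppose that each factor of a product $X_1\cdots X_r$ is given an integer
{\em height}. A rearrangement of the factors is {\em layered} if it is a
composite of morphisms $1c^{\pm1}1$, in each of which a factor passes over one
of strictly smaller height. A layered morphism is determined by its underlying
permutation. Indeed, the strands of height $k$ can be drawn without crossings
in the plane $z=k$. The braid is therefore determined by its endpoints, and the
coherence theorem of \cite{JS} applies.

Now partition the positions $1,\dots,r$ into {\em blocks}, each consisting of
successive occurrences of a single height. Suppose given objects
$Y_1,\dots,Y_r$ and, for each block $S$, a morphism $u_S\colon X_S\to Y_S$,
where $X_S$ is the product in order of the $X_p$ with $p\in S$. Enumerate the
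blocks as $S_1,\dots,S_k$, keeping blocks of equal height in their given order,
and put
\begin{equation}\label{eq:bracket}
\langle u_S\rangle_S=\sigma^{-1}.(u_{S_1}\cdots u_{S_k}).\sigma
\colon X_1\cdots X_r\to Y_1\cdots Y_r.
\end{equation}
Here $\sigma$ denotes the layered morphism
$X_1\cdots X_r\to X_{S_1}\cdots X_{S_k}$, and likewise for the $Y_p$. Any two
such enumerations are related by transpositions of adjacent blocks of different
heights. So by naturality of $c$, \eqref{eq:bracket} is independent of the
enumeration.

\section{A category of lists of semigroups}

Composition in $\cm$ is defined by factorizing through epimorphisms. We avoid
this by giving a morphism enough components for composition to be performed
componentwise. The components are indexed by words.

\subsection{Words and cuts}
Write $[n]=\{1,\dots,n\}$. A {\em word} in $[n]$ is a non-empty sequence
$w=w_1\cdots w_r$ of elements of $[n]$ together with a {\em marked position}
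$o\in[r]$. We print specific letters as $\1,\2,\3$ and underline the marked
one. For a sequence $v$, the words $\rw v$ and $\lw v$ are obtained by marking
its first and its last position, respectively. A monotone (that is, weakly
increasing) map $\pi$ acts on words letter by letter.

Let $S$ be a non-empty set of positions which contains $o$ or lies on one side
of it. We write $w|S$ for the subsequence on $S$, marked at the element $o_S$
of $S$ nearest to $o$. Observe that
\begin{equation}\label{eq:marks}
\begin{gathered}
\text{if $s$ lies strictly between two elements of $S$, then}\\
s\geq o\iff s\geq o_S\qquad\text{and}\qquad s\leq o\iff s\leq o_S.
\end{gathered}
\end{equation}

We call $p\in[r-1]$ a {\em cut} of $w$ if either
\begin{itemize}
\item $p\geq o$, and $w_p\geq w_s$ for all $s>p$; or
\item $p<o$, and $w_{p+1}\leq w_s$ for all $s\leq p$.
\end{itemize}
Its {\em pieces} are $w'=w|\{1,\dots,p\}$ and $w''=w|\{p+1,\dots,r\}$. A cut of
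$w$ is also a cut of $\pi w$ for any monotone $\pi$. A word without cuts is
{\em irreducible}.

\begin{lemma}\label{lem:cuts}
\begin{enumerate}[(i)]
\item If $p$ is a cut of $w$, then the other cuts of $w$ are exactly the cuts
of its two pieces.
\item A word $w$ is irreducible if and only if $w_s<w_r$ for $o\leq s<r$, and
$w_1<w_s$ for $1<s\leq o$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $p\geq o$; the other case is symmetric. For $q<o$ or $q>p$, the
condition for $q$ to be a cut is the same in $w$ as in the relevant piece. For
$o\leq q<p$, the condition in $w'$ includes $w_q\geq w_p$, which implies the
additional inequalities required in $w$.

(ii) If the maximum of $w_o,\dots,w_r$ is attained at some $p<r$, then $p$ is a
cut. If it is attained only at $r$, there is no cut $p\geq o$. Cuts $p<o$ are
treated symmetrically.
\end{proof}

\subsection{Motivation}
Let $h\colon A\to B_1\otimes\dots\otimes B_N$ be a homomorphism of augmented
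algebras over a field, and let $w$ be a word in $[N]$. Starting from a position
$p\geq o$, jump repeatedly to the nearest larger letter on the right. Starting
from $p\leq o$, jump repeatedly to the nearest smaller letter on the left.
Given $a_1,\dots,a_r\in A$, place the tensor factors of $h(a_p)$ in position
$p$ and the positions reached from it, according to their letters, and apply
augmentations to the unused factors. Multiplying in the order of $p$ gives a
map $A^{\otimes r}\to B_{w_1}\otimes\dots\otimes B_{w_r}$. For the iterated
comultiplication of a bialgebra, for example, we obtain
\begin{align*}
\mk\1\2&\colon\ a\otimes b\mapsto a_{(1)}\otimes a_{(2)}b,\\
\mk\1\2\3&\colon\ a\otimes b\otimes c\mapsto
 a_{(1)}\otimes a_{(2)}b_{(1)}\otimes a_{(3)}b_{(2)}c,\\
\1\mk\2\3&\colon\ a\otimes b\otimes c\mapsto
 ab_{(1)}\otimes b_{(2)}\otimes b_{(3)}c.
\end{align*}
These maps still make sense for a multiplier bialgebra, although $h$ does not.
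This suggests using such families as morphisms.

\begin{definition}\label{def:N}
An object of $\cn$ is a finite, possibly empty, list $\bA=(A_1,\dots,A_n)$ of
augmented semigroups. For a word $w$ in $[n]$ put
$A_w=A_{w_1}\cdots A_{w_r}$. For $i\leq j$, let
$\partial_{\mk ij}\colon A_iA_j\to A_j$ and
$\partial_{i\mk j}\colon A_iA_j\to A_i$ both be $m$ if $i=j$, and let them be
$e1$ and $1e$, respectively, if $i<j$.

A morphism $f\colon\bA\to\bB=(B_1,\dots,B_N)$ consists of a monotone map
$\pi\colon[N]\to[n]$, called its {\em shape}, and {\em components}
$f_w\colon A_{\pi w}\to B_w$ in $\cc$, one for each word $w$ in $[N]$. We
require that
\begin{equation}\label{eq:N1}
f_w=f_{w'}f_{w''}
\end{equation}
whenever $w'$ and $w''$ are the pieces of a cut of $w$, and that for all
$i\leq j$
\begin{equation}\label{eq:N2}
\begin{gathered}
e.f_{\mk i}=e,\qquad
1e.f_{\mk ij}=f_{\mk i}.1e,\qquad
e1.f_{i\mk j}=f_{\mk j}.e1,\\
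\partial_{\mk ij}.f_{\mk ij}=f_{\mk j}.\partial_{\pi(\mk ij)},\qquad
\partial_{i\mk j}.f_{i\mk j}=f_{\mk i}.\partial_{\pi(i\mk j)}.
\end{gathered}
\end{equation}
\end{definition}

By Lemma~\ref{lem:cuts}~(i), a family obeying \eqref{eq:N1} is the same thing
as an arbitrary family indexed by the irreducible words. If $v$ is the empty
sequence, then $f_{\rw v}$ will mean the identity of $I$.

\begin{proposition}
These objects and morphisms form a category $\cn$. If $f\colon\bA\to\bB$ has
shape $\pi$ and $g\colon\bB\to\bC$ has shape $\rho$, then their composite has
shape $\pi\rho$ and components $(g\circ f)_w=g_w.f_{\rho w}$. The empty list is
terminal.
\end{proposition}

\begin{proof}
The composite obeys \eqref{eq:N1} since $\rho$ preserves cuts. Each equation in
\eqref{eq:N2} follows by applying it first for $g$ at $i\leq j$ and then for
$f$ at $\rho i\leq\rho j$. Associativity is inherited from $\cc$, and
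identities have identity shape and components. Finally, there is exactly one
map $[0]\to[n]$, and there are no words in $[0]$.
\end{proof}

\section{Monoidality}

On objects, the monoidal product of $\cn$ will be concatenation. To define it
on morphisms, we must divide a word in a concatenated alphabet into words in
the two original alphabets.

\subsection{Clusters}
Let $v$ be a word with marked position $o$. Two positions $p\leq q$ are
{\em linked} if $v_p=v_q$ and, for every $s$ with $p<s<q$,
$$
s\geq o\implies v_s\leq v_p
\qquad\text{and}\qquad
s\leq o\implies v_s\geq v_p.
$$
If $p<q<q'$ carry the same letter, then $p$ and $q'$ are linked exactly when
both are linked to $q$. Linking is thus an equivalence relation, and each class
consists of successive occurrences of one letter. We call the classes the
{\em clusters} of $v$. A cluster with elements on both sides of $o$ contains
$o$, as one sees by taking $s=o$. So words can be restricted to clusters.

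\begin{lemma}\label{lem:clusters}
\begin{enumerate}[(i)]
\item For monotone $\pi$, the clusters of $v$ are the clusters of the words
$v|D$, where $D$ runs over the clusters of $\pi v$.
\item If $p$ is a cut of $v$, then the clusters of its pieces are their
non-empty intersections with the clusters of $v$. A cluster meeting both pieces
contains $p$ if $p\geq o$, and contains $p+1$ if $p<o$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Positions linked in $v$ are linked in $\pi v$, so they lie in one $D$; by
\eqref{eq:marks} they are linked in $v|D$. Conversely, let $p<q$ be linked in
$v|D$, and let $p<s<q$ with $s\geq o$. Then $\pi v_s\leq\pi v_p$. If this
inequality is strict, then $v_s<v_p$. Otherwise $s\in D$, and $v_s\leq v_p$ by
\eqref{eq:marks}. The case $s\leq o$ is symmetric.

(ii) The first claim follows from \eqref{eq:marks}. If $p\geq o$ and
$q<p<q'$, with $q$ and $q'$ linked, then $v_p\leq v_q=v_{q'}\leq v_p$. Hence
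$p$ belongs to the same cluster. The case $p<o$ is symmetric.
\end{proof}

\subsection{The product of morphisms}
Let $f\colon\bA\to\bB$ and $f'\colon\bA'\to\bB'$ be morphisms, where $\bB$ and
$\bB'$ have lengths $N$ and $N'$. The shape of $f\boxtimes f'$ is the ordinal
sum of their shapes. For a word $w$ in $[N+N']$, form its {\em height word} $v$
by replacing the first $N$ letters of the alphabet by $\1$ and the others by
$\2$. Using these heights, and the clusters of $v$ as blocks, put
\begin{equation}\label{eq:product}
(f\boxtimes f')_w=\langle u_S\rangle_S,\qquad
u_S=\begin{cases}
f_{w|S}&\text{if $S$ has height $\1$,}\\
f'_{w|S}&\text{if $S$ has height $\2$.}
\end{cases}
\end{equation}
In the second case $\{N+1,\dots,N+N'\}$ is identified with $[N']$.

\begin{proposition}\label{prop:monoidal}
Concatenation and \eqref{eq:product} make $\cn$ a strict monoidal category,
whose unit is the empty list.
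\end{proposition}

\begin{proof}
We first check \eqref{eq:N1} for $f\boxtimes f'$. A cut $p$ of $w$ is also a
cut of $v$; say $p\geq o$. By Lemma~\ref{lem:clusters}~(ii), at most one
cluster $S$ of $v$ meets both pieces, and it contains $p$. Then $p$ is a cut of
$w|S$, so that $u_S$ is the product of the components on the two parts of $S$.
We may therefore compute \eqref{eq:product} using the clusters of the two
pieces as blocks. Enumerating those of the first piece first, we get
\eqref{eq:N1}.

If $i$ and $j$ have the same height, then \eqref{eq:N2} holds because it holds
for $f$ or for $f'$. Otherwise the components at $\mk ij$ and at $i\mk j$ are
both $f_{\mk i}f'_{\mk j}$, and every $\partial$ involved is $e1$ or $1e$. The
equations then hold since $f_{\mk i}$ and $f'_{\mk j}$ preserve the
augmentations.

Applying an ordinal sum of shapes to a word does not change its height word. So
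in $(g\boxtimes g')\circ(f\boxtimes f')$ both factors use the same blocks, the
middle occurrences of $\sigma^{\pm1}$ cancel, and the result is
$(g\circ f)\boxtimes(g'\circ f')$. Identities are clearly preserved. The unit
laws hold since a constant word has a single cluster.

For associativity take three morphisms $f^1,f^2,f^3$, and a word $w$ in the
concatenation of the alphabets of their codomains. Let $v$ be the word in $[3]$
recording which alphabet each letter belongs to. Write
\begin{equation}\label{eq:lambda-rho}
\lambda,\rho\colon[3]\to[2],\qquad
\lambda(\1\2\3)=\1\1\2,\qquad \rho(\1\2\3)=\1\2\2.
\end{equation}
The component $((f^1\boxtimes f^2)\boxtimes f^3)_w$ is formed by separating the
clusters $D$ of $\lambda v$, and then separating the clusters of each $v|D$. By
Lemma~\ref{lem:clusters}~(i) the resulting blocks $S$ are the clusters of $v$,
and clearly $(w|D)|S=w|S$. A morphism layered for $\lambda v$ is also layered
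for $v$, so the two separations compose to a layered morphism for $v$. The
component is therefore $\langle f^{v(S)}_{w|S}\rangle_S$, where $S$ runs over
the clusters of $v$ and $v(S)$ is the height of $S$. The same argument with
$\rho$ gives the same value for the other bracketing.
\end{proof}

\subsection{Mirror symmetry}\label{par:mirror}
Reverse the monoidal product of $\cc$, keeping the same braiding morphisms, and
at the same time reverse all lists, all words, and the order of each alphabet.
This preserves cuts, clusters, layered morphisms and the axioms \eqref{eq:N2},
and it reverses $\boxtimes$. In Paragraph~\ref{par:mbm} it interchanges the
roles of $t_1$ and $t_2$. We refer to this principle as {\em mirror symmetry}.

\section{Multiplier bimonoids as comonoids}

Coassociativity in $\cn$ amounts to infinitely many equations in $\cc$. To
deduce them from the fusion equations we use the monoidal product of comodules
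over a fusion morphism, from \cite[Section~2]{BL:braided}. We give the short
argument in the form that we need.

\subsection{An auxiliary monoidal category}\label{par:E}
Fix an object $A$. Let $\ce$ be the category of pairs $(X,x\colon XA\to XA)$, a
morphism $(X,x)\to(Y,y)$ being a morphism $g\colon X\to Y$ with $g1.x=y.g1$.
Put $(X,x)\odot(Y,y)=(XY,x\odot y)$, where
$$
x\odot y=1c.x1.1c^{-1}.1y=c^{-1}1.1x.c1.1y.
$$
In terms of $\bar x=c^{-1}.x\colon XA\to AX$, this says
$\overline{x\odot y}=\bar x1.1\bar y$. Hence $\ce$ is strict monoidal, with the
product of morphisms taken in $\cc$. Write $X_0=(X,1)$. Then
$X_0\odot Y_0=(XY)_0$, and the second formula for $\odot$ shows that $c$ is an
isomorphism $(X,x)\odot Y_0\to Y_0\odot(X,x)$ in $\ce$.

Given $t_1\colon A^2\to A^2$, put $T=(A,t_1)$. By \eqref{eq:powers}, its $k$th
power is $T^k=(A^k,t_1^{(k)})$.

\begin{lemma}\label{lem:comodule}
If $t_1$ obeys the first equation of \eqref{eq:fusion}, then $t_1^{(k)}$ is a
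morphism $T^{k+1}\to A^k_0\odot T$ in $\ce$ for every $k\geq0$.
\end{lemma}

\begin{proof}
The case $k=0$ is trivial, and the case $k=1$ is the fusion equation. For the
inductive step, $t_1^{(k+1)}$ is the composite
\begin{multline*}
T\odot T^{k+1}\xrightarrow{1t_1^{(k)}}T\odot A^k_0\odot T
\xrightarrow{c1}A^k_0\odot T\odot T\\
\xrightarrow{1t_1}A^k_0\odot A_0\odot T
\xrightarrow{c^{-1}1}A_0\odot A^k_0\odot T
\end{multline*}
of morphisms in $\ce$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\cc$ be any braided monoidal category, and let $\cn$ be the monoidal
category of Proposition~\ref{prop:monoidal}.
\begin{enumerate}[(i)]
\item The empty list has exactly one comonoid structure, and a list of length
at least two has none.
\item For an augmented semigroup $(A,m,e)$, the assignment
$$
\delta\mapsto(t_1,t_2)=(\delta_{\mk\1\2},\delta_{\1\mk\2})
$$
is a bijection from the comonoid structures $\delta\colon(A)\to(A,A)$ in $\cn$
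to the pairs $(t_1,t_2)$ for which $(A,t_1,t_2,e)$ is a multiplier bimonoid
with multiplication $m$.
\end{enumerate}
Thus the comonoids in $\cn$ other than the monoidal unit are precisely the
multiplier bimonoids in $\cc$.
\end{theorem}

\begin{proof}
The monoidal unit is terminal. It therefore has a unique comonoid structure,
and the counit $\varepsilon$ of any comonoid is uniquely determined. If a list
of length $n\geq1$ has a comultiplication of shape $\pi\colon[2n]\to[n]$, then
the counit laws give $\pi(i)=i=\pi(n+i)$. So $n=\pi(n)\leq\pi(n+1)=1$, proving
(i).

For (ii), consider a morphism $\delta\colon(A)\to(A,A)$. The counit laws say
that $\delta_w=1$ for every constant word $w$; equivalently, that
$\delta_{\mk\1}=\delta_{\mk\2}=1$. By Lemma~\ref{lem:cuts}~(ii), the
irreducible words in $[2]$ are $\rw{\1^k\2}$ and $\lw{\1\2^k}$ for $k\geq0$. A
counital $\delta$ thus amounts to two sequences
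$$
\tau_k=\delta_{\rw{\1^k\2}},\qquad \tau'_k=\delta_{\lw{\1\2^k}}
$$
of endomorphisms of $A^{k+1}$ with $\tau_0=\tau'_0=1$, subject only to
\eqref{eq:N2}. With $t_1=\tau_1$ and $t_2=\tau'_1$, that axiom says exactly
that \eqref{eq:counit} holds and that $e1.t_1=m$.

Fix such a $\delta$, and put $L=(\delta\boxtimes1)\circ\delta$ and
$R=(1\boxtimes\delta)\circ\delta$. In the notation of \eqref{eq:lambda-rho},
$$
L_w=(\delta\boxtimes1)_w.\delta_{\lambda w},\qquad
R_w=(1\boxtimes\delta)_w.\delta_{\rho w},
$$
and the relevant height words are $\lambda w$ and $\rho w$. It remains to prove
that $L=R$ if and only if \eqref{eq:fusion} and \eqref{eq:compat} hold and
\begin{equation}\label{eq:forced}
\tau_k=t_1^{(k)},\qquad\tau'_k=t_2^{(k)}\qquad\text{for all }k.
\end{equation}

As $L$ and $R$ are morphisms of $\cn$, it suffices to compare them on
irreducible words. By the counit laws, composing either of them with
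$\varepsilon$ in any one of the three places gives $\delta$. So they agree on
words which omit a letter. By Lemma~\ref{lem:cuts}~(ii), every remaining
irreducible word has one of the forms
$$
\rw{v\3},\qquad \lw{\1u},\qquad \1u\mk\2v\3,
$$
where $v$ is a sequence in $\{\1,\2\}$ and $u$ is a sequence in $\{\2,\3\}$.

\smallskip
{\em Words $w=\rw{v\3}$.} Write $v=\1^{k_1}\2\cdots\1^{k_s}\2\,\1^k$ with
$s,k,k_i\geq0$. Let $b$ be the length of $v$, and put
$\theta=\tau_{k_1}\cdots\tau_{k_s}$. Cutting after each letter $\2$ gives
$$
\delta_{\rw v}=\theta1_{A^k},\qquad \delta_{\rho w}=\theta\tau_k.
$$
In $\lambda w=\rw{\1^b\2}$ the positions of $v$ lie in a single cluster. In
$\rho w$ the positions of height $\2$ form a single cluster, on which $w$
restricts to $\rw{\2^s\3}$. Let $\sigma\colon A^b\to A^b$ be the layered
morphism moving the letters $\2$ of $v$ to the right, over the letters $\1$.
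Then
\begin{equation}\label{eq:LR}
L_w=\theta1_{A^{k+1}}.\tau_b,\qquad
R_w=\sigma^{-1}1.1\tau_s.\sigma1.\theta\tau_k.
\end{equation}

Suppose that these are equal for all $v$. Taking $v=\2\1^k$ gives
$\tau_{k+1}=t_1^{[k]}.1\tau_k$, so that $\tau_k=t_1^{(k)}$ for all $k$. Taking
$v=\1\2$ gives $t_11.\tau_2=1t_1.t_11$, which is now the first fusion equation.

Conversely, suppose that $\tau_k=t_1^{(k)}$ for all $k$ and that the first
fusion equation holds. By Lemma~\ref{lem:comodule}, $\theta$ is a morphism in
$\ce$ from $T^{b-k}$ to
$$
(A^{b-k},x):=A_0^{k_1}\odot T\odot\dots\odot A_0^{k_s}\odot T.
$$
Hence $\theta1_{A^k}$ is a morphism $T^b\to(A^{b-k},x)\odot T^k$, which means
that
$$
L_w=(x\odot\tau_k).\theta1_{A^{k+1}}=(x\odot1_{A^{k+1}}).\theta\tau_k.
$$
On the other hand, $\sigma$ is built from the isomorphisms
$c\colon T\odot A_0\to A_0\odot T$. It is therefore an isomorphism
$(A^{b-k},x)\odot A^k_0\to A_0^{b-s}\odot T^s$, which means that
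$x\odot1_{A^{k+1}}=\sigma^{-1}1.1\tau_s.\sigma1$. Thus $L_w=R_w$.

\smallskip
{\em Words $w=\lw{\1u}$.} By mirror symmetry, $L$ and $R$ agree on all of these
if and only if $\tau'_k=t_2^{(k)}$ for all $k$ and the second fusion equation
holds.

\smallskip
{\em Words $w=\1u\mk\2v\3$.} We may now assume \eqref{eq:fusion} and
\eqref{eq:forced}, so that $L$ and $R$ agree on the words already considered.
Let $a$ and $b$ be the lengths of $u$ and $v$, and put
$$
\xi=t_2^{[a]}1_{A^{b+1}},\qquad \eta=1_{A^{a+1}}t_1^{[b]}.
$$
The word $\lambda w$ has a cut just before its marked letter $\1$. So by
\eqref{eq:powers},
\begin{equation}\label{eq:mixed1}
\delta_{\lambda w}=\delta_{\lambda\lw{\1u}}\,\tau_{b+1}
=\eta.(\delta_{\lambda\lw{\1u}}\,1_A\,\tau_b).
\end{equation}
The positions of height $\1$ in $\lambda w$ form a single cluster $S$, and
$w|S=\1\2^s\mk\2v$, where $s$ now counts the letters $\2$ in $u$. Cutting after
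the marked letter, if $v$ is non-empty, we obtain
$$
\delta_{w|S}=\tau'_{s+1}\,\delta_{\rw v}
=(t_2^{[s]}.\tau'_s1)\,\delta_{\rw v}.
$$
To form $(\delta\boxtimes1)_w$, we move the letters $\3$ of $u$ to the far left,
over the other letters, apply $\delta_{w|S}$, and move them back. This
conjugation turns $\tau'_s$ into $(\delta\boxtimes1)_{\lw{\1u}}$. It turns
$t_2^{[s]}$ into $t_2^{[a]}$: all the factors indexed by $u$ now pass over the
first factor before $t_2$ is applied, and their braiding among themselves
cancels. Hence
\begin{equation}\label{eq:mixed2}
(\delta\boxtimes1)_w
=\xi.\big((\delta\boxtimes1)_{\lw{\1u}}\,1_A\,\delta_{\rw v}\,1_A\big).
\end{equation}
The bracketed morphism commutes with $\eta$, by naturality of $c$. Composing
\eqref{eq:mixed1} and \eqref{eq:mixed2} thus gives the first of the equations
$$
L_w=\xi.\eta.(L_{\lw{\1u}}\,1_A\,L_{\rw{v\3}}),\qquad
R_w=\eta.\xi.(R_{\lw{\1u}}\,1_A\,R_{\rw{v\3}}),
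$$
and the second is its mirror image.

For $w=\1\mk\2\3$, the equation $L_w=R_w$ is therefore \eqref{eq:compat}.
Conversely, conjugation by the isomorphism
$$
c_{A^a,A}^{-1}\,1_A\,c_{A,A^b}^{-1}\colon AA^aAA^bA\to A^aA^3A^b
$$
turns $\xi$ into $1(t_21)1$ and $\eta$ into $1(1t_1)1$. So \eqref{eq:compat}
implies $\xi.\eta=\eta.\xi$, and hence $L_w=R_w$, for all $u$ and $v$.
\end{proof}

The comonoid morphisms are now easily found.

\begin{proposition}\label{prop:morphisms}
For multiplier bimonoids $(A,t_1,t_2,e)$ and $(A',t'_1,t'_2,e')$, the morphisms
between the corresponding comonoids in $\cn$ are the morphisms
$g\colon A\to A'$ in $\cc$ such that $e'.g=e$ and $t'_i.gg=gg.t_i$ for $i=1,2$.
\end{proposition}

\begin{proof}
By \eqref{eq:N1} and \eqref{eq:N2}, a morphism $(A)\to(A')$ is a morphism $g$
of augmented semigroups, its components being the powers $g\cdots g$. By
naturality of $c$, the components of $g\boxtimes g$ are also these powers. So
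$g$ is a comonoid morphism if and only if its powers intertwine all the
$\delta_w$ with the $\delta'_w$. By \eqref{eq:N1} and \eqref{eq:forced}, this
holds as soon as $t'_i.gg=gg.t_i$ for $i=1,2$. Finally, these equations and
$e'.g=e$ imply that $g$ is multiplicative.
\end{proof}

Note that these are morphisms of $\cc$. We do not extend the multiplier-valued
morphisms of \cite[Section~6]{BL:cat} to arbitrary multiplier bimonoids.

\begin{corollary}\label{cor:variants}
\begin{enumerate}[(i)]
\item Let $\cn_0$ be the full monoidal subcategory of $\cn$ on the lists in
which the augmented semigroup $(I,1,1)$ does not occur. Then all comonoids in
$\cn_0$ are in bijection with all multiplier bimonoids in $\cc$.
\item The morphisms with invertible components form a monoidal subcategory of
$\cn$. Its comonoids, other than the unit, are the multiplier bimonoids with
$t_1$ and $t_2$ invertible; this is the Hopf condition of \cite{BL:Hopf}.
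\item Using only words marked at the first position gives a monoidal category
whose comonoids, other than the unit, are the counital fusion morphisms: the
triples $(A,t_1,e)$ obeying the first equations of \eqref{eq:fusion} and
\eqref{eq:counit}. If we also use lists of mere objects and omit
\eqref{eq:N2}, they are all the solutions $(A,t_1)$ of the first fusion
equation.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) By \eqref{eq:counit}, exactly one multiplier bimonoid has underlying
augmented semigroup $(I,1,1)$. Let it correspond to the empty list.

(ii) Invertibility of the components is preserved by $\circ$ and $\boxtimes$.
By \eqref{eq:N1} and \eqref{eq:forced}, all $\delta_w$ are invertible if $t_1$
and $t_2$ are.

(iii) Words marked at the first position are stable under restriction and under
monotone maps, so the construction of $\cn$ applies to them. In the proof of
Theorem~\ref{thm:main}, only the case $w=\rw{v\3}$ then occurs, and it makes no
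use of \eqref{eq:N2}.
\end{proof}

By \cite{BGLS}, monoids in a monoidal category correspond to simplicial maps
from the Catalan simplicial set to its monoidal nerve. So part (i) also gives a
classification of the kind obtained in \cite{BL:simplicial}, in which the
target simplicial set is now a nerve, namely that of $\cn_0^{\mathsf{op}}$.

\section{Comparison with multiplier-valued morphisms}

We finish by relating Theorem~\ref{thm:main} to \cite[Theorem~5.1]{BL:cat}.

\subsection{The category $\cm$}\label{par:M}
In this section only, we make the assumptions of \cite{BL:cat}. Thus $\cq$ is a
class of regular epimorphisms which contains the isomorphisms and is closed
under composites and monoidal products; if $s$ and $t.s$ are in $\cq$ then so
is $t$; and each member of $\cq$ is a coequalizer preserved by the monoidal
product with any object. A semigroup $A$ is {\em non-degenerate} if every
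$x\colon X\to YA$ is determined by $1m.x1$, and every $x\colon X\to AY$ by
$m1.1x$.

We use the following facts from \cite[Sections~2--4]{BL:cat}. The
non-degenerate semigroups with multiplication in $\cq$ are the objects of a
monoidal category $\cm$. A morphism $F\colon A\nto B$ is a pair of morphisms
$F_1\colon AB\to B$ and $F_2\colon BA\to B$ in $\cq$ which are associative
actions and obey $m.1F_1=m.F_21$. Either component determines the other.
Identities have components $m$, and composites are characterized by
\begin{equation}\label{eq:bullet}
(G\bullet F)_2.G_21=G_2.1F_2.
\end{equation}
The product $AB$ has multiplication $mm.1c1$, and $(FF')_2=F_2F'_2.1c1$.

For an object $A$ of $\cm$ and morphisms $t_1,t_2\colon A^2\to A^2$ and
$e\colon A\to I$, put
\begin{equation}\label{eq:d}
d_1=m1.t_1^{[1]},\qquad d_2=1m.t_2^{[1]}.
\end{equation}
Then \cite[Theorem~5.1]{BL:cat} states that $d=(d_1,d_2)$ and $e$ make $A$ a
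comonoid in $\cm$ if and only if $(A,t_1,t_2,e)$ is a multiplier bimonoid with
multiplication $m$ and with $e,d_1,d_2\in\cq$.

\subsection{Represented morphisms}
Call a list $\bA$ {\em admissible} if its entries are objects of $\cm$ with
augmentations in $\cq$, and put $|\bA|=A_1\cdots A_n$. Let
$v=\1^{p_1}\cdots n^{p_n}$ be a weakly increasing, possibly empty, sequence.
Each $A_j$ acts on $A_j^{p_j}$, by $m1$ if $p_j>0$ and by $e$ if $p_j=0$. Giving
$A_j$ height $j$, we obtain an associative action
$$
\alpha_v\colon|\bA|A_v\to A_1A_1^{p_1}\cdots A_nA_n^{p_n}\to A_v,
$$
in which the first morphism is layered and the second is the product of these
actions. If $iv$ is also weakly increasing, define
$\iota_{i,v}\colon|\bA|A_v\to A_{iv}$ in the same way, but with the $i$th
action replaced by the identity of $A_i^{p_i+1}$. By associativity,
\begin{equation}\label{eq:iota}
\alpha_{iv}.1\iota_{i,v}=\iota_{i,v}.m1.
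\end{equation}

Let $f\colon\bA\to\bB$ be a morphism of shape $\pi$ between admissible lists,
and abbreviate $f_{\rw v}$ to $f_v$. We say that a morphism
$F\colon|\bA|\nto|\bB|$ of $\cm$ {\em represents} $f$ if
\begin{align}
\alpha_v.F_2f_v&=\alpha_v.1(f_v.\alpha_{\pi v}),\label{eq:R1}\\
\iota_{i,v}.F_2f_v&=\alpha_{iv}.1(f_{iv}.\iota_{\pi i,\pi v})\label{eq:R2}
\end{align}
for all weakly increasing $v$ and $iv$, respectively.

Where no interchange of factors is involved, we may write such equations with
variables. Writing $bF(a)$ for $F_2(b,a)$ and $a\cdot z$ for $\alpha(a,z)$,
they read
$$
bF(a)\cdot f(z)=b\cdot f(a\cdot z),\qquad
\iota(bF(a),f(z))=b\cdot f(\iota(a,z)).
$$

\begin{proposition}\label{prop:U}
The admissible lists and the represented morphisms form a monoidal subcategory
$\cp$ of $\cn$. Each morphism $f$ of $\cp$ has a unique representative $Uf$, and
this defines a strong monoidal functor $U\colon\cp\to\cm$ with $U\bA=|\bA|$.
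\end{proposition}

\begin{proof}
Identities represent identities, by associativity of $\alpha_v$ and
\eqref{eq:iota}. Let $F$ represent $f$, and let $G$ represent
$g\colon\bB\to\bC$. Put $H=G\bullet F$ and $y=xG(b)$, so that
$yH(a)=xG(bF(a))$ by \eqref{eq:bullet}. Then
\begin{align*}
yH(a)\cdot g(f(z))&=x\cdot g(bF(a)\cdot f(z))\\
&=x\cdot g(b\cdot f(a\cdot z))=y\cdot g(f(a\cdot z)),\\
\iota\big(yH(a),g(f(z))\big)&=x\cdot g\big(\iota(bF(a),f(z))\big)\\
&=x\cdot g\big(b\cdot f(\iota(a,z))\big)=y\cdot g\big(f(\iota(a,z))\big).
\end{align*}
Cancelling the epimorphism $G_211$ shows that $H$ represents $g\circ f$.

Let $F'$ represent $f'\colon\bA'\to\bB'$. A weakly increasing sequence in the
concatenated alphabet has the form $vv'$, and
$(f\boxtimes f')_{vv'}=f_vf'_{v'}$. Moreover
$\alpha_{vv'}=\alpha_v\alpha_{v'}.1c1$, and $\iota_{i,vv'}$ is obtained from
this by replacing one $\alpha$ with an $\iota$. So by naturality, each equation
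\eqref{eq:R1} or \eqref{eq:R2} for $FF'$ and $f\boxtimes f'$ is the monoidal
product of such an equation for $F$ and one for $F'$, precomposed with the
layered morphism moving the primed factors to the right, over the others. Thus
$FF'$ represents $f\boxtimes f'$.

It remains to prove uniqueness. Let $F$ represent $f$. For $1\leq i\leq N+1$
let $v_i$ be the sequence $i,i+1,\dots,N$. Put $s_i=f_{v_i}$ and
$D_i=B_i\cdots B_N$, and let $P_i\colon|\bB|\to D_i$ apply the augmentations to
the first $i-1$ factors. The corresponding monoidal product of augmentations
and identities in $\cm$ has second component $m.1P_i$. Let
$F^i\colon|\bA|\nto D_i$ be its composite with $F$. For $i\leq N$, multiply
\eqref{eq:R2} for $v=v_{i+1}$ on the left by a variable in $D_i$, use
\eqref{eq:bullet}, and cancel the epimorphism $(m.1P_i)11$. This gives
\begin{equation}\label{eq:step}
\big(yF^i(a)\big)\,s_{i+1}(z)=y\,s_i(\iota(a,z)),
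\end{equation}
where $y$ is a variable in $D_i=B_iD_{i+1}$, and $s_{i+1}(z)$ multiplies the
factor $D_{i+1}$.

We claim that every $x\colon X\to YD_i$ is determined by $1m.xs_i$. This is
trivial for $i=N+1$. Suppose that it holds for $i+1$. By \eqref{eq:step} and the
inductive hypothesis, applied with $YB_i$ in place of $Y$, the morphism
$1m.xs_i$ determines $1F^i_2.x1$. It therefore determines
$1m.1F^i_21.x11=1m.x1.1F^i_1$. Since $1F^i_1$ is an epimorphism and $D_i$ is
non-degenerate, it determines $x$, as claimed.

Finally, \eqref{eq:R1} for $v=v_1$ expresses $m.F_2s_1$ in terms of $f$ alone.
By the claim for $i=1$, this determines $F_2$, and so $F$.
\end{proof}

\begin{theorem}\label{thm:comparison}
The comonoid in $\cn$ corresponding to a multiplier bimonoid $(A,t_1,t_2,e)$
lies in $\cp$ if and only if $m$ is non-degenerate and $m,e,d_1,d_2\in\cq$. In
that case, $U$ sends it to the comonoid $(A,d,e)$ of
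\cite[Theorem~5.1]{BL:cat}.
\end{theorem}

\begin{proof}
Both conditions imply that $(A)$ is admissible, so we assume this. The counit
is then represented by $e$. Composing \eqref{eq:compat} with $1e1$ gives
$1m.t_21=m1.1t_1$. Hence, writing $\mu=mm.1c1$ for the multiplication of $A^2$,
\begin{equation}\label{eq:d-t}
\begin{aligned}
1m.d_21&=1m.c1.1(1m.t_21).c^{-1}11\\
&=1m.c1.1(m1.1t_1).c^{-1}11=\mu.11t_1.
\end{aligned}
\end{equation}
The same identity $1m.t_21=m1.1t_1$ also gives $\mu.1d_1=\mu.d_21$, as observed
at the start of the proof of \cite[Theorem~5.1]{BL:cat}.

Suppose that $F$ represents $\delta$. For $i=\1$ and $v=\2$, equation
\eqref{eq:R2} reads $1m.F_21=\mu.11t_1$. By \eqref{eq:d-t} and non-degeneracy,
$F_2=d_2$, and hence $F_1=d_1$. In particular $d_1,d_2\in\cq$.

Conversely, if $d_1,d_2\in\cq$, then $d$ is a morphism of $\cm$ by the theorem
quoted in Paragraph~\ref{par:M}. We show that it represents $\delta$. For the
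list $(A)$, all the morphisms $\iota$ are identities. So if $iv$ is constant,
\eqref{eq:R2} reduces to $1e.d_2=m.1e1$ or to $e1.d_2=em$. Both follow from
\eqref{eq:counit} and $e.m=ee$. Otherwise $i=\1$ and $v=\1^p\2^q$ with
$q\geq1$. Then $\delta_{iv}=t_1^{[p]}1.1\delta_v$ by \eqref{eq:powers} and
\eqref{eq:forced}. With $c=c_{A,A^p}$, and omitting the last $q-1$ factors,
on which everything acts as the identity, the two sides of \eqref{eq:R2} are
$$
1c.(1m.d_21)1.111c^{-1}.111\delta_v
\quad\text{and}\quad
1c.(\mu.11t_1)1.111c^{-1}.111\delta_v.
$$
These are equal by \eqref{eq:d-t}.

For empty $v$, \eqref{eq:R1} says $ee.d_2=eee$, which follows from
$e1.d_2=em$. Now let $v$ have first letter $i$. We have
$m1.\delta_{iv}=\delta_v.m1$: this is trivial for constant $v$, and otherwise
holds because $m=e1.t_1$ is a morphism $T^2\to T$ in $\ce$, by
Lemma~\ref{lem:comodule}. Also $m1.\iota_{i,v}=\alpha_v$ and
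$m1.\alpha_{iv}=\alpha_v.1m1$. So composing \eqref{eq:R2} with $m1$ gives
\eqref{eq:R1}.
\end{proof}

Our last example explains why we used lists of semigroups rather than their
monoidal products, even in the non-degenerate case.

\begin{example}
Let $\cc$ be the category of vector spaces over a field, with $\cq$ the
surjections. Write $K(S)$ for the algebra of finitely supported functions on a
set $S$. A map $\varphi\colon S'\to S$ induces a morphism
$\varphi^*\colon K(S)\nto K(S')$ in $\cm$, in which $a$ acts as multiplication
by $a\circ\varphi$. This is functorial and monoidal. So a monoid structure on
$S$ makes $K(S)$ a comonoid in $\cm$. If the comultiplication has the form
\eqref{eq:d}, then necessarily
$$
t_1(a\otimes b)(s,s')=a(ss')b(s').
$$
For a group, this function and its mirror image are finitely supported, and we
obtain the basic multiplier Hopf algebra of \cite{VD}.

Now let $S=\mathbb Z\times\{0,1,2,\dots\}$, with multiplication
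$\nu((n,k),(n',k'))=(n+n',kk')$. If $a$ and $b$ are both the characteristic
function of $(0,0)$, then the displayed function has infinite support. So the
comonoid with comultiplication $\nu^*$ does not come from a multiplier
bimonoid.

Choose also a group multiplication $\gamma$ on $S$ with the same neutral
element. All fibres of $\nu$ and of $\gamma$ are countably infinite, so
$\nu=\gamma\circ\beta$ for some permutation $\beta$ of $S\times S$. Hence
$\nu^*=\beta^*\bullet\gamma^*$, where $\beta^*$ is an automorphism of $K(S)^2$.
Thus any monoidal subcategory of $\cm$ which contains the automorphisms of its
objects, and the comonoids of \cite[Theorem~5.1]{BL:cat}, also contains a
comonoid which does not come from a multiplier bimonoid.
\end{example}

\end{document}
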